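\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\pa{\partial}
\def\ep{\varepsilon}
\def\co{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\op{{\rm Op}}
\def\lr#1{\langle{#1}\rangle}

\begin{document}

\title[Triple characteristics on the initial plane]{A short proof of strong
hyperbolicity for operators with triple characteristics on the initial plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nishitani and Petkov proved weighted energy estimates and $C^\infty$
well-posedness, for arbitrary lower order terms, for a class of third order
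hyperbolic operators with triple characteristics on $t=0$. We give a short proof
of their theorem which needs only their weaker condition (H) on the discriminant.
The energy is the anti-Wick quantization of the B\'ezout matrix. The main error
term is controlled by the Lipschitz continuity of the characteristic roots, which
we derive from Cardano's formula.
\end{abstract}

\subjclass[2020]{Primary 35L30, Secondary 35S10}
\keywords{Cauchy problem, triple characteristics, B\'ezout matrix, anti-Wick
quantization}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open. We consider the Cauchy problem, with data on
$t=0$, for
\[
P=D_t^3+\sum_{j=1}^3Q_j(t,x,D_x)D_t^{3-j},\qquad D=-i\pa,
\]
where $Q_j$ is a differential operator of order at most $j$ with coefficients in
$C^\infty([0,T]\times\Omega)$. The principal symbol
\[
p(t,x,\tau,\xi)=\tau^3+q_1\tau^2+q_2\tau+q_3
=\prod_{j=1}^3\big(\tau-\lambda_j(t,x,\xi)\big)
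\]
is assumed to have real roots $\lambda_j$. The discriminants of $p$ and of
$\pa_\tau p$ are
\[
\Delta=\prod_{j<k}(\lambda_j-\lambda_k)^2,\qquad
\Delta_0=4(q_1^2-3q_2)=2\sum_{j<k}(\lambda_j-\lambda_k)^2 .
\]

One calls $P$ {\it strongly hyperbolic} if the Cauchy problem is well posed
whatever the lower order terms are. Ivrii and Petkov \cite{IP} showed that every
critical point of $p$ must then be effectively hyperbolic, and Ivrii conjectured
the converse. In the presence of triple characteristics on $t=0$, the converse
was proved in \cite{I} when $p$ factors smoothly, and in \cite{BBP} for a class
of symbols which need not factor. Nishitani and Petkov \cite{NP1} proved it under
their condition (E), namely $\Delta\geq\delta t\Delta_0^2$ for $|\xi|=1$. They
also introduced a weaker condition, which we use in the following form.
\begin{itemize}
\item[(H)] Every point of $\Omega\times{\mathbb S}^{n-1}$ has a neighborhood in
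which, for some $\delta>0$,
\[
\Delta\geq\delta t^2\Delta_0>0,\qquad 0<t\leq\delta .
\]
\end{itemize}
In \cite{NP2} they treated a subclass of the operators satisfying (H). Given a
real symbol $\varphi\in S^0=S^0_{1,0}$, write
\[
p=(\tau-\varphi\lr{\xi})^3+a\lr{\xi}(\tau-\varphi\lr{\xi})^2
-b\lr{\xi}^2(\tau-\varphi\lr{\xi})+c\lr{\xi}^3,\qquad
\lr{\xi}=(1+|\xi|^2)^{1/2}.
\]
Their main theorem \cite[Theorem 4.1]{NP2} is an energy estimate with weight
$t^{-N}$, from which strong hyperbolicity is deduced. It assumes that, for small
$t\geq0$ and microlocally near every point,
\begin{equation}\label{eq:NP}
b\geq\delta_1t,\qquad |ac|\leq\bar\ep\,b^2,\qquad |c|\leq\bar\ep\,b^{3/2}
\end{equation}
with $\delta_1>0$, and that four bounds on derivatives of $c$ and $ac$ hold.
Later Nishitani \cite{N1,N2} proved the whole conjecture. He diagonalizes the
symmetrizer, estimates the derivatives of its eigenvalues and eigenvectors, and
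uses pseudo-differential weights in a Weyl--H\"ormander calculus.

Our aim is a simple proof of the theorem of \cite{NP2}. The results are Theorem
\ref{thm:main} and Corollary \ref{cor:main}, where only (H) is assumed. To see
that \eqref{eq:NP} implies (H), note that $\Delta_0=4(a^2+3b)\lr{\xi}^2$ and
\begin{align*}
\lr{\xi}^{-6}\Delta&=a^2b^2+4b^3-4a^3c-18abc-27c^2\\
&\geq(1-4\bar\ep)a^2b^2+(4-18\bar\ep-27\bar\ep^2)b^3 .
\end{align*}
The constant $\bar\ep$ is chosen in \cite{NP2} so that
$\lr{\xi}^{-6}\Delta\geq\delta b^2(a^2+b)$ for some $\delta>0$. The value
proposed there is $1/50$, and by the last display any $\bar\ep\leq1/6$ will do.
Since $b\geq\delta_1t$, this gives (H). In particular, the four conditions on
derivatives are not needed.

\begin{exa}
Let $n=2$ and $p=(\tau+x_1\xi_1)(\tau^2-x_2^2|\xi|^2)-t|\xi|^2\tau$. With
$|\xi|=1$, $y=x_1\xi_1$ and $z=x_2$ we have $\Delta_0=4(y^2+3z^2+3t)$ and
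\[
\Delta=4z^2(y^2-z^2)^2+4tz^2(5y^2+3z^2)+t^2(y^2+12z^2)+4t^3\geq t^2\Delta_0/4 .
\]
So (H) holds, and there is a triple root where $t=y=z=0$. Near such a point (E)
fails, as one sees by taking $z=0$, $y\neq0$ and $t\to0$. Condition
\eqref{eq:NP} fails too, for every $\varphi$. Indeed, it would give
$b^2\asymp\Delta/\Delta_0$, hence $b\asymp|z|$ as $z\to0$ for $t=0$ and fixed
$y\neq0$, which is impossible for a smooth $b$.
\end{exa}

We use (H) only through a consequence noted in \cite[Section 2]{NP1}. If
$\{j,k,l\}=\{1,2,3\}$, then
$\pa_\tau p(\lambda_j)^2=\Delta/(\lambda_k-\lambda_l)^2\geq2\Delta/\Delta_0$.
By compactness and homogeneity, for $x$ in any given compact subset of $\Omega$
we can therefore decrease $T$ and find $\delta>0$ so that
\begin{equation}\label{eq:gap}
|\pa_\tau p(t,x,\lambda_j,\xi)|\geq\delta t|\xi|^2,\qquad
0\leq t\leq T,\quad j=1,2,3 .
\end{equation}

As in \cite{NP1,NP2}, we pass to the system defined by the companion matrix $A$
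of $p$, and use the B\'ezout symmetrizer $S$ and the weight $t^{-N}$. In those
papers $S$ is Weyl quantized. Positivity is then recovered from an expansion of
the Friedrichs part, the Fefferman--Phong inequality, and estimates of the entries
and minors of several matrices. We use instead the anti-Wick quantization, which
preserves inequalities between matrices. The only new error is the first order
term of the product formula. It contains a derivative of $A$ as its right factor,
and such a derivative is dominated by $S^{1/2}$ because the roots are Lipschitz
in $(x,\xi)$. No entry, minor or eigenvalue of $S$ has to be computed. The
argument does not cover double characteristics in $t>0$, which are allowed in
\cite{N2} but not in \cite{NP2}.

The ingredients are known separately. For the symmetrizer see \cite{J}. The
Lipschitz continuity of the roots is a case of Bronshtein's theorem \cite{Br},
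which was used together with this symmetrizer, in one space dimension, by
Spagnolo and Taglialatela \cite{ST}. The product formula is due to Lerner and to
Ando and Morimoto (see \cite[Section 2.4]{L}, \cite{AM}). We prove all three in
the form we need. We quote only the standard pseudo-differential calculus, Borel's
lemma and the classical theory of strictly hyperbolic equations.

Section 2 contains the pointwise inequalities for $S$. In Section 3 we obtain the
energy estimate at one frequency scale, and in Section 4 we sum over the scales
and solve the Cauchy problem.

\section{Symmetrizer}

Let $C_b^\infty$ denote the smooth functions which are bounded together with all
their derivatives. In this section and the next,
$p=\tau^3+q_1\tau^2+q_2\tau+q_3$ is a polynomial with coefficients
$q_j(t,X)\in C_b^\infty([0,T]\times\R^{2n})$, $X=(x,\xi)$, whose roots are real
and satisfy
\begin{equation}\label{eq:gap0}
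|\pa_\tau p(\lambda_j)|\geq\delta t,\qquad j=1,2,3 .
\end{equation}
The roots are bounded, and for $t>0$ they are simple, hence smooth. We write
$\pa_k=\pa/\pa X_k$. By Taylor's formula at the points $y\pm r$,
\begin{equation}\label{eq:taylor}
f\geq0\ \text{ on }[y-r,y+r]\quad\Longrightarrow\quad
|f'(y)|\leq\frac{f(y)}{r}+\frac r2\sup_{[y-r,y+r]}|f''| .
\end{equation}

\begin{lem}\label{lem:lip}
The derivatives $\pa_k\lambda_j$ are bounded on $(0,T]\times\R^{2n}$.
\end{lem}

\begin{proof}
Fix $t>0$ and restrict $p$ to a line parallel to the $X_k$ axis, with coordinate
$y$ vanishing at the point considered. All bounds below are independent of these
choices. With $\sigma=\tau+q_1/3$ we have
\[
p=\sigma^3-3\alpha(y)\sigma-2\beta(y),\qquad d:=\alpha^3-\beta^2=\Delta/108>0,
\]
and it suffices to bound $\sigma_j'(0)$, where $\sigma_j=\lambda_j+q_1/3$. Put
$\rho=\alpha(0)^{1/2}$ and replace $\alpha,\beta,\sigma_j$ by
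\[
\rho^{-2}\alpha(\rho y),\qquad\rho^{-3}\beta(\rho y),\qquad
\rho^{-1}\sigma_j(\rho y).
\]
This does not change $\sup|\alpha''|$, $\sup|\beta'''|$ or $\sigma_j'(0)$. So we
may assume that $\alpha(0)=1$, provided that we use only the bounds on $\alpha''$
and $\beta'''$.

Since $\alpha\geq0$, \eqref{eq:taylor} with $r=1$ bounds $\alpha'(0)$, so
$\alpha$ is bounded in $C^2[-1,1]$. Since $|\beta|\leq\alpha^{3/2}$ and
$\beta'''$ is bounded, the quadratic Taylor polynomial of $\beta$ is bounded on
$[-1,1]$ and therefore has bounded coefficients. Thus $\beta$ and $d$ are bounded
in $C^2[-1,1]$. Now \eqref{eq:taylor} with $r=d(0)^{1/2}\leq1$ gives
$|d'(0)|\leq Cd(0)^{1/2}$.

By Cardano's formula the three roots are $z+\bar z$, where
$z^3=\beta+i\sqrt d$. At $y=0$ we have $|z|^2=\alpha=1$, and hence
\[
3|z'|=\Big|\beta'+\frac{i\,d'}{2\sqrt d}\Big|\leq C .\qedhere
\]
\end{proof}

For a polynomial $\ell=c_1\tau^2+c_2\tau+c_3$ and $V\in\C^3$, write
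$\ell\cdot V=c_1V_1+c_2V_2+c_3V_3$. Let $\ell_j=p/(\tau-\lambda_j)$, and define
$A$ and the real symmetric matrix $S$ by
\[
A=\begin{pmatrix}-q_1&-q_2&-q_3\\1&0&0\\0&1&0\end{pmatrix},\qquad
\lr{SV,V'}=\sum_{j=1}^3(\ell_j\cdot V)\,\overline{(\ell_j\cdot V')} .
\]
This $S$ is the B\'ezout matrix of $p$ and $\pa_\tau p$. Its entries are
symmetric polynomials in the roots, hence polynomials in $q_1,q_2,q_3$. In
particular $S\in C_b^\infty$.

\begin{lem}\label{lem:S}
The matrix $SA$ is symmetric, and for $0<t\leq T/2$ and $V\in\C^3$,
\begin{align}
t^2|V|^2+\sum_k|(\pa_kA)V|^2&\leq C\lr{SV,V},\label{eq:S1}\\
|\lr{(\pa_tS)V,V}|&\leq Ct^{-1}\lr{SV,V}.\label{eq:S2}
\end{align}
\end{lem}

\begin{proof}
Comparing coefficients in $\tau\ell_j-p=\lambda_j\ell_j$ gives
$\ell_j\cdot AV=\lambda_j\,\ell_j\cdot V$. As the $\lambda_j$ are real, $SA$ is
symmetric. Lagrange interpolation and the product rule give
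\[
\tau^m=\sum_j\frac{\lambda_j^m}{\pa_\tau p(\lambda_j)}\,\ell_j\quad(m=0,1,2),
\qquad \pa_kp=-\sum_j(\pa_k\lambda_j)\,\ell_j .
\]
The coefficients are $\co(1/t)$ in the first sum by \eqref{eq:gap0}, and
$\co(1)$ in the second by Lemma \ref{lem:lip}. Since $\tau^m\cdot V=V_{3-m}$ and
$|(\pa_kA)V|=|(\pa_kp)\cdot V|$, we obtain \eqref{eq:S1}. Finally, apply
\eqref{eq:taylor} on $[0,2t]$ to $f=\lr{SV,V}\geq0$, regarded as a function of
time. This gives $|f'(t)|\leq f(t)/t+Ct|V|^2$, and \eqref{eq:S2} follows from
\eqref{eq:S1}.
\end{proof}

\section{Energy estimates}

Let $0<h\leq1$. Constants are independent of $h$ and $t$, and $\co(h^m)$ denotes
an operator whose norm on $L^2$ is at most $Ch^m$. For a scalar or matrix symbol
$f\in C_b^\infty(\R^{2n})$, let $f(x,hD)$ be its standard quantization and $f^w$
its $h$-Weyl quantization. We use the following facts \cite[Chapter 4]{Z}, which
hold uniformly for $f,g$ in bounded subsets of $C_b^\infty$:
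\begin{equation}\label{eq:weyl}
\begin{gathered}
f^w=\co(1),\qquad f^w=f(x,hD)+\co(h),\\
f^wg^w=(fg)^w+\frac{h}{2i}\{f,g\}^w+\co(h^2).
\end{gathered}
\end{equation}
Here $\{f,g\}=\sum_k(\pa_{\xi_k}f\,\pa_{x_k}g-\pa_{x_k}f\,\pa_{\xi_k}g)$. Set
\[
e_X(y)=(\pi h)^{-n/4}e^{i\xi\cdot y/h-|y-x|^2/(2h)},\qquad
Wu(X)=(2\pi h)^{-n/2}(u,e_X).
\]
By Plancherel's theorem $W:L^2(\R^n)\to L^2(\R^{2n})$ is an isometry. It acts on
vectors componentwise. The {\it anti-Wick quantization} of $f$ is
$\op(f)=W^*fW$. Thus $\op(1)=I$, $\op(f)^*=\op(f^*)$, and
\begin{equation}\label{eq:pos}
(\op(f)U,U)=\int\lr{f\,WU,WU}\,dX,\qquad
\|\op(f)U\|^2\leq\int|f\,WU|^2\,dX .
\end{equation}

\begin{lem}\label{lem:wick}
We have $\op(f)=f(x,hD)+\co(h)$ and
\[
\op(f)\op(g)=\op(fg)+h\,\op\big(B(f,g)\big)+\co(h^2),
\]
where $B(f,g)=\frac1{2i}\{f,g\}-\frac12\sum_{k=1}^{2n}\pa_kf\,\pa_kg$.
\end{lem}

\begin{proof}
The orthogonal projection onto $e_{X'}$ has the Weyl symbol
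$2^ne^{-|X-X'|^2/h}$. So the Weyl symbol of $\op(f)$ is the convolution of $f$
with $(\pi h)^{-n}e^{-|X|^2/h}$. The odd moments of this Gaussian vanish, and
Taylor's formula shows that the convolution equals $f+\frac h4Lf$, where
$L=\sum_k\pa_k^2$, up to $h^2$ times a bounded family in $C_b^\infty$. Both
assertions now follow from \eqref{eq:weyl} and the identity
$(Lf)g+f(Lg)-L(fg)=-2\sum_k\pa_kf\,\pa_kg$.
\end{proof}

Let $J\subset(0,T/2]$ be a compact interval. For $U\in C^1(J;L^2(\R^n;\C^3))$
define
\[
E(t)=(\tilde SU,U),\qquad \tilde S=\op(S)+h^2I .
\]

\begin{prop}\label{pro:h}
Put $F=D_tU-h^{-1}\op(A)U$. Then $E\leq C\|U\|^2$ and
\begin{gather}
(t^2+h^2)\|U\|^2+\sum_k\|\op(\pa_kA)U\|^2\leq CE,\label{eq:E1}\\
|E'|\leq Ct^{-1}E+t\|F\|^2 .\label{eq:E2}
\end{gather}
\end{prop}

\begin{proof}
The upper bound for $E$ is clear, and \eqref{eq:E1} follows from \eqref{eq:S1}
and \eqref{eq:pos}. Next,
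\[
E'=(\op(\pa_tS)U,U)-2h^{-1}\,{\rm Im}\,(\tilde S\,\op(A)U,U)
-2\,{\rm Im}\,(\tilde SF,U).
\]
By \eqref{eq:S2} and \eqref{eq:pos}, the first term has modulus at most $CE/t$.
By the Cauchy--Schwarz inequality for $\tilde S\geq0$, the last has modulus at
most $CE^{1/2}\|F\|\leq C'E/t+t\|F\|^2$. For the middle term, Lemma
\ref{lem:wick} gives
\[
\tilde S\,\op(A)=\op(SA)+h\,\op\big(B(S,A)\big)+\co(h^2).
\]
The operator $\op(SA)$ is self-adjoint and contributes nothing. Moreover,
\[
|B(S,A)V|^2\leq C\sum_k|(\pa_kA)V|^2\leq C'\lr{SV,V},
\]
so $\|\op(B(S,A))U\|\leq CE^{1/2}$ by \eqref{eq:pos}. The middle term is
therefore bounded by $C(E^{1/2}+h\|U\|)\|U\|$, which is at most $C'E/t$ by
\eqref{eq:E1}.
\end{proof}

\section{Microlocal energy estimates}

We return to the operator $P$. Let $\|\cdot\|_s$ be the norm of $H^s(\R^n)$, and
put
\[
\|u(t)\|_{(s)}^2=\|D_t^2u(t)\|_s^2+\|D_tu(t)\|_{s+1}^2+\|u(t)\|_{s+2}^2 .
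\]
Since \eqref{eq:gap} is a pointwise condition, we can extend symbols by
composition, as in \cite{N2}. For a ball $B=B(z,r)\subset\R^n$ choose
$\chi\in C_0^\infty(B(z,2r))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B$. The map
\[
\kappa_B(y)=z+\chi(y)(y-z)
\]
belongs to $C_b^\infty$, is the identity on $B$, and takes its values in
$B(z,2r)$.

\begin{prop}\label{pro:global}
Suppose that $P$ has coefficients in $C_b^\infty([0,T]\times\R^n)$ and that
\eqref{eq:gap} holds for all $x\in\R^n$. Let $s\in\R$, and let
$J\subset(0,T/2]$ be a compact interval. For every $u\in C^3(J;H^{s+3})$ there is
a function $\cE\in C^1(J)$ such that
\begin{gather}
C_s^{-1}t^2\|u(t)\|_{(s)}^2\leq\cE(t)\leq C_s\|u(t)\|_{(s)}^2,\label{eq:G1}\\
|\cE'|\leq(Kt^{-1}+C_s)\,\cE+C_s\,t\|Pu\|_s^2 .\label{eq:G2}
\end{gather}
The constants do not depend on $u$ or $J$, and $K$ does not depend on $s$.
\end{prop}

\begin{proof}
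Cover $\{1\leq|\xi|\leq2\}$ by finitely many balls $B_\nu$, $\nu\geq1$, of radius
$1/4$ with centers in this set. Choose real $\psi_\nu\in C_0^\infty(B_\nu)$ with
no common zero in the set, and a real $\psi_0\in C_0^\infty(\R^n)$ equal to $1$
for $|\xi|\leq1$. Let $\mu=(\nu,h)$ run over the pairs with $\nu\geq1$ and
$h\in\{1,\frac12,\frac14,\dots\}$, together with the pair $(0,1)$. Put
\[
\Psi_\mu=\psi_\nu(hD),\qquad u_\mu=\Psi_\mu u,\qquad
U_\mu={}^t\big(D_t^2u_\mu,\ h^{-1}D_tu_\mu,\ h^{-2}u_\mu\big).
\]
By Plancherel's theorem, for every $s$,
\begin{equation}\label{eq:LP}
\sum_\mu h^{-2s}\|\Psi_\mu w\|^2\asymp\|w\|_s^2,\qquad
\sum_\mu h^{-2s}\|U_\mu\|^2\asymp\|u\|_{(s)}^2 .
\end{equation}
The polynomials $p_\nu=p(t,x,\tau,\kappa_{B_\nu}(\xi))$, $\nu\geq1$, and
$p_0=p_1$ satisfy the hypotheses of Section 2. Let $q_{j\nu}$ be the coefficients
of $p_\nu$, let $A_\nu$ be its companion matrix, and let $E_\mu$ be the
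corresponding energy of $U_\mu$. We define
\[
\cE=\sum_\mu h^{-2s}E_\mu .
\]
Since $\|U_\mu\|+\|\pa_tU_\mu\|=\co(h^{s+1})$, the series converges in $C^1(J)$.
Proposition \ref{pro:h} and \eqref{eq:LP} give \eqref{eq:G1}, and also
\begin{equation}\label{eq:low}
\|u\|_{(s-1)}^2\leq C_s\cE .
\end{equation}

{\it One frequency scale.} On the range of $\Psi_\mu$ we have
\[
h^jQ_j=q_{j\nu}(t,x,hD)+\co(h)=\op(q_{j\nu})+\co(h).
\]
For $\mu=(0,1)$ this only says that these operators are bounded there. It follows
that
\[
D_tU_\mu-h^{-1}\op(A_\nu)U_\mu={}^t(Pu_\mu,0,0)+\co(1)U_\mu .
\]
Since $t\|U_\mu\|^2\leq CE_\mu/t$, Proposition \ref{pro:h} yields
\begin{equation}\label{eq:block}
|E_\mu'|\leq Kt^{-1}E_\mu+2t\|Pu_\mu\|^2,
\end{equation}
an inequality in which $s$ does not appear. Let
$P_k=\sum_j(\pa_{x_k}Q_j)D_t^{3-j}$. In the same way, $-hP_ku_\mu$ is the first
component of $\op(\pa_{x_k}A_\nu)U_\mu+\co(h)U_\mu$. So \eqref{eq:E1} gives
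\begin{equation}\label{eq:Pk}
h^2\|P_ku_\mu\|^2\leq CE_\mu .
\end{equation}

{\it Summation.} The finite sums $\omega(\xi)=\sum_\mu\pm h^{-s}\psi_\nu(h\xi)$,
with arbitrary signs, form a bounded subset of $S^s_{1,0}$. By the standard
calculus \cite[Section 18.1]{H},
\[
[\omega(D),Q_j]=\sum_k(D_{\xi_k}\omega)(D)\,(\pa_{x_k}Q_j)+R_j,
\]
where $R_j:H^{s+j-2}\to L^2$ is bounded uniformly in $\omega$. Averaging
$\|[\omega(D),P]u\|^2$ over the signs removes the cross terms, and we obtain
\begin{equation}\label{eq:c1}
\sum_\mu h^{-2s}\|[\Psi_\mu,P]u\|^2
\leq C_s\Big(\sum_k\|P_ku\|_{s-1}^2+\|u\|_{(s-1)}^2\Big).
\end{equation}
If $s$ is replaced by $s-1$ in the definition of $\omega$, then
$[\omega(D),\pa_{x_k}Q_j]$ has order $s+j-2$, and the same averaging gives
\begin{equation}\label{eq:c2}
\sum_\mu h^{2-2s}\|[\Psi_\mu,P_k]u\|^2\leq C_s\|u\|_{(s-1)}^2 .
\end{equation}
By \eqref{eq:LP}, \eqref{eq:Pk}, \eqref{eq:c2} and \eqref{eq:low} we have
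$\|P_ku\|_{s-1}^2\leq C_s\cE$. Hence the right-hand side of \eqref{eq:c1} is at
most $C_s\cE$, and
\[
\sum_\mu h^{-2s}\|Pu_\mu\|^2\leq C_s\big(\|Pu\|_s^2+\cE\big).
\]
Multiplying \eqref{eq:block} by $h^{-2s}$ and summing, we get \eqref{eq:G2}.
\end{proof}

Now assume (H) and let $Y\Subset\Omega$. Choose $r>0$ with
$Y'=Y+B(0,2r)\Subset\Omega$, and decrease $T$ so that \eqref{eq:gap} holds for
$x\in Y'$. Let $v$ be larger than the supremum of $|\lambda_j|/|\xi|$ over
$[0,T]\times Y'\times(\R^n\setminus0)$ and $j=1,2,3$, and put
\[
T_0=\min\{T/2,\ r/(2v)\}.
\]
These choices do not involve the lower order terms. For $z\in Y$, let $P^z$ be
obtained from $P$ by substituting $\kappa_{B(z,r)}(x)$ for $x$ in the
coefficients. Then $P^z=P$ over $B(z,r)$, and Proposition \ref{pro:global}
applies to $P^z$.

\begin{thm}\label{thm:main}
Assume {\rm(H)}, and let $Y\Subset\Omega$ and $T_0$ be as above. There are
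$N\in\N$ and $C>0$ such that for all $\gamma\geq0$, $0<\ep\leq t\leq T_0$ and
$u\in C^\infty([0,T_0];C_0^\infty(Y))$,
\begin{multline}\label{eq:forward}
t^{2-N}e^{-\gamma t}\|u(t)\|_{(0)}^2
+\int_\ep^t\sigma^{1-N}e^{-\gamma\sigma}\|u(\sigma)\|_{(0)}^2\,d\sigma\\
\leq C\ep^{-N}e^{-\gamma\ep}\|u(\ep)\|_{(0)}^2
+C\int_\ep^t\sigma^{1-N}e^{-\gamma\sigma}\|Pu(\sigma)\|^2\,d\sigma
\end{multline}
and
\begin{multline}\label{eq:backward}
t^{N+2}e^{\gamma t}\|u(t)\|_{(0)}^2
+\int_t^{T_0}\sigma^{N+1}e^{\gamma\sigma}\|u(\sigma)\|_{(0)}^2\,d\sigma\\
\leq CT_0^{N}e^{\gamma T_0}\|u(T_0)\|_{(0)}^2
+C\int_t^{T_0}\sigma^{N+1}e^{\gamma\sigma}\|Pu(\sigma)\|^2\,d\sigma .
\end{multline}
\end{thm}

\begin{proof}
Take finitely many $\theta_z\in C_0^\infty(B(z,r))$, $z\in Y$, with sum $1$ on
$Y$. Let $\cE$ be the sum of the energies given by Proposition \ref{pro:global}
for $P^z$, $\theta_zu$ and $s=0$. Since
$P^z\theta_zu=\theta_zPu+[P,\theta_z]u$ and $[P,\theta_z]$ has order at most
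$2$, we have $\|P^z\theta_zu\|\leq C(\|Pu\|+\|u\|_{(0)})$. Hence, for
$0<t\leq T_0$ and a large enough integer $N$,
\[
C^{-1}t^2\|u\|_{(0)}^2\leq\cE\leq C\|u\|_{(0)}^2,\qquad
|\cE'|\leq(N-1)t^{-1}\cE+Ct\|Pu\|^2 .
\]
Here the terms $C\cE$ and $Ct\|u\|_{(0)}^2$ have been absorbed in
$(N-1)t^{-1}\cE$. Consequently
\begin{align*}
(t^{-N}e^{-\gamma t}\cE)'+t^{-N-1}e^{-\gamma t}\cE
&\leq Ct^{1-N}e^{-\gamma t}\|Pu\|^2,\\
-(t^{N}e^{\gamma t}\cE)'+t^{N-1}e^{\gamma t}\cE
&\leq Ct^{N+1}e^{\gamma t}\|Pu\|^2 .
\end{align*}
Integrate the first inequality over $[\ep,t]$ and the second over $[t,T_0]$.
\end{proof}

\begin{rem}
The estimates in \cite{NP2} are written for
$U={}^t(M^2u,\lr{D}Mu,\lr{D}^2u)$, where $M=D_t-\varphi^w(t,x,D)\lr{D}$. This
vector is obtained from ${}^t(D_t^2u,\lr{D}D_tu,\lr{D}^2u)$ by a triangular
matrix of operators of order $0$ with identities on the diagonal. Hence
$\|U\|\asymp\|u\|_{(0)}$. So \eqref{eq:forward} implies
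\cite[Theorem 4.1]{NP2}, which has $\ep^{-N-1}$ in place of $\ep^{-N}$. The
adjoint $P^*$ also has principal symbol $p$, and \eqref{eq:backward} for $P^*$
gives \cite[Theorem 4.2]{NP2}.
\end{rem}

It remains to solve the Cauchy problem. Neighborhoods and supports are now taken
relative to $[0,T_0]\times\R^n$. Put
\[
G_z=\{(t,x):0\leq t\leq T_0,\ |x-z|+vt<r\},\qquad
G=\bigcup_{z\in Y}G_z\supset[0,T_0]\times Y .
\]
Each $G_z$ is open, and together with a point $(t_0,x_0)$ it contains the cone
\[
\Gamma(t_0,x_0)=\{(t,x):0\leq t\leq t_0,\ |x-x_0|\leq v(t_0-t)\}.
\]

\begin{cor}\label{cor:main}
Under {\rm(H)}, and in particular under \eqref{eq:NP}, the Cauchy problem for $P$
is $C^\infty$ well posed in $G$ for arbitrary lower order terms. More precisely:
\begin{itemize}
\item[(i)] Let $(t_0,x_0)\in G$, $t_0>0$. Suppose that, in a neighborhood of
$\Gamma=\Gamma(t_0,x_0)$, the function $u$ is $C^3$, $Pu=0$, and
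$D_t^ju|_{t=0}=0$ for $j\leq2$. Then $u=0$ in $\Gamma$.
\item[(ii)] For $f\in C^\infty([0,T_0]\times\Omega)$ and
$u_0,u_1,u_2\in C^\infty(\Omega)$ there is a unique $u\in C^\infty(G)$ with
$Pu=f$ and $D_t^ju|_{t=0}=u_j$ for $j\leq2$. It depends continuously on the data.
\end{itemize}
\end{cor}

\begin{proof}
Fix $z\in Y$ and an integer $N\geq\max\{K,2\}$, where $K$ is the constant of
Proposition \ref{pro:global} for $P^z$. Multiply \eqref{eq:G2} by
$t^{-N}e^{-C_st}$ and integrate. For every $s$ this gives
\begin{equation}\label{eq:flat}
\sup_{0<t\leq T_0}\|w(t)\|_{(s)}\leq C_s[P^zw]_s,\qquad
[g]_s^2:=\int_0^{T_0}t^{1-N}\|g(t)\|_s^2\,dt,
\end{equation}
whenever $w\in C^3([0,T_0];H^{s+3})$ and $\|w(t)\|_{(s)}=\co(t^N)$.

For $t\geq\ep>0$ the operator $P^z$ is uniformly strictly hyperbolic, with
propagation speed less than $v$. The classical theory (\cite[Section 23.2]{H},
\cite[Chapter 6]{M}) therefore gives the following. If
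$g\in C_0^\infty([0,T_0]\times\R^n)$ vanishes near $t=0$, then $P^zw=g$ has a
solution $w={\mathcal R}g\in C^\infty([0,T_0];H^\infty)$ which vanishes near
$t=0$. If $g$ also vanishes near a cone $\Gamma(t_0,x_0)$, then
${\mathcal R}g=0$ in that cone.

(i) Choose $z$ with $\Gamma\subset G_z$. Take $\zeta\in C_0^\infty(G_z)$ equal to
$1$ near $\Gamma$ and supported in the given neighborhood, and put $w=\zeta u$.
Using $Pu=0$ to eliminate $D_t^3u$, we find by induction on $k$ that
\[
D_t^kw=\sum_{j\leq2}R_{kj}(t,x,D_x)D_t^ju,
\]
where $R_{kj}$ is a differential operator of order at most $k-j$ with smooth
coefficients supported in ${\rm supp}\,\zeta$. So $D_t^kw$ is continuous on
$[0,T_0]$ with values in $H^{-k}$, and it vanishes at $t=0$. Since $N$ is
independent of $s$, we may take $s=-N-6$. Then
$w\in C^{N+3}([0,T_0];H^{s+3})$, and $g=P^zw$ satisfies
\[
\|w(t)\|_{(s)}+\|g(t)\|_s=\co(t^N).
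\]
The function $g$ is continuous, has compact support and vanishes near $\Gamma$.
Truncating it in $t$ and mollifying, we get
$g_k\in C_0^\infty((0,T_0)\times\R^n)$ which vanish near $\Gamma$ and satisfy
$[g-g_k]_s\to0$. By \eqref{eq:flat}, ${\mathcal R}g_k\to w$ in
$C([0,T_0];H^s)$. Since ${\mathcal R}g_k=0$ in $\Gamma$, we conclude that $u=0$
in the interior of $\Gamma$, and so in $\Gamma$.

(ii) Fix $z\in Y$, and multiply the data by a function in $C_0^\infty(\Omega)$
equal to $1$ on $B(z,r)$. The equation $P^zu=f$ and the initial values determine
all the $D_t^ku|_{t=0}$. By Borel's lemma \cite[Theorem 1.2.6]{H} there is
$\tilde u\in C_0^\infty([0,T_0]\times\R^n)$ with these traces, and then
$g=f-P^z\tilde u$ vanishes to infinite order on $t=0$. Let $g_k=\theta(kt)g$,
where $\theta$ is smooth, $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$.
Then $[g-g_k]_s\to0$ for every $s$. By \eqref{eq:flat}, ${\mathcal R}g_k$
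converges in $C^2([0,T_0];H^s)$ for every $s$. The limit $w$ has zero Cauchy data
and solves $P^zw=g$, and this equation shows that $w$ is smooth in $t$ as well.
Thus $\tilde u+w$ solves the original problem in $G_z$.

By (i), the solutions in $G_z$ and $G_{z'}$ agree on $G_z\cap G_{z'}$. So they
define a solution in $G$, which is unique by (i) again. The continuous dependence
follows from the closed graph theorem.
\end{proof}

\end{document}
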